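# Quantized cat dynamics and its entropy for all values of Planck's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Connes–Størmer entropy of the quantized cat map on the two dimensional torus for every value of the deformation parameter $\theta=2\pi\hbar$. For rational $\theta$, Klimek and Leśniewski found the classical value and asked whether rationality is needed. We show that the entropy is exactly half the classical value if $\theta$ is an irrational element of the quadratic field generated by the eigenvalues of the map. It is zero for every $\theta$ outside this field, and in that case the trace is the only invariant state. We also compute Voiculescu's topological entropy. For irrational $\theta$ it is $1-1/\nu(\theta)$ times the classical value, where $\nu(\theta)$ is the irrationality exponent. As a consequence, this entropy is not additive under tensor products.

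## I. Introduction

**I.A.** A hyperbolic automorphism of the torus, or cat map, is the standard example of a system with positive Kolmogorov–Sinai (KS) entropy. Let $\gamma\in SL(2,\mathbb Z)$, $|\operatorname{tr}\gamma|>2$, have eigenvalues $\mu_1,\mu_2$, with $\Lambda=|\mu_1|>1$. Then $h_{KS}(\gamma)=\log\Lambda$. For each real $\theta$, the same matrix defines an automorphism $\Gamma_\theta$ of the quantized torus, the algebra generated by two unitaries with $UV=e^{2\pi i\theta}VU$. One may ask how much of the classical entropy survives.

Klimek and Leśniewski [KL] proposed to measure this by the Connes–Størmer (CS) entropy [CS]. They showed that $h_{CS}(\Gamma_\theta)=\log\Lambda$ for rational $\theta$, and left the irrational case as a question. In this paper we answer it. With $\mathbb K=\mathbb Q(\mu_1)$, the result is

$$
h_{CS}(\Gamma_\theta)=\begin{cases}\log\Lambda,&\theta\in\mathbb Q,\\ \tfrac12\log\Lambda,&\theta\in\mathbb K\setminus\mathbb Q,\\ 0,&\theta\notin\mathbb K.\end{cases}\tag{I.1}
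$$

**I.B.** Our upper bound in the middle case comes from Voiculescu's topological entropy $ht$ [V], which we also compute for all $\theta$. Recall that the irrationality exponent $\nu(\theta)\in[2,\infty]$ of an irrational number is the supremum of those $\nu$ for which $|\theta-p/q|<q^{-\nu}$ holds for infinitely many reduced fractions. It equals $2$ for almost all $\theta$ and for all quadratic irrationals, and it takes every value in $[2,\infty]$. We show that

$$
ht(\Gamma_\theta)=\Big(1-\frac1{\nu(\theta)}\Big)\log\Lambda,\qquad\theta\notin\mathbb Q.\tag{I.2}
$$

**I.C.** The irrational case has been studied by several authors since [BNS]; see [NS] for an account. Narnhofer and Thirring [NT] showed that, for $\theta$ outside a set of Lebesgue measure zero, the trace is the only invariant state and its entropy vanishes. We recall that countability of the exceptional set has been attributed to Neshveyev. We could not confirm a reference, and we claim no priority for countability. Uniqueness of the state invariant under the whole group $SL(2,\mathbb Z)$ is known for all irrational $\theta$ [BMP].

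In the other direction, Narnhofer [Na] and Neshveyev [Ne] showed that the dynamics is an entropic K-system for $\theta\in2\mathbb Z+2\mathbb Z\mu_1^2$. This gives positivity of the entropy there, but not its value. Formula (I.1) identifies the exceptional set and gives the value at each of its points.

For the topological entropy, Voiculescu [V] proved $ht(\Gamma_\theta)\le\log\Lambda$, and equality holds for rational $\theta$. Kerr and Li [KeL] proved $ht(\Gamma_\theta)\ge\frac12\log\Lambda$. To our knowledge, the value was not known for any irrational $\theta$. By (I.2), every number between these two bounds occurs.

**I.D.** The paper is arranged as follows. Section II defines the dynamics and explains how $\mathbb K$ enters. Section III proves uniqueness of the invariant state for $\theta\notin\mathbb K$. Sections IV and V contain the estimates for the two entropies. In Section VI we state and prove the main theorems.

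## II. Cat dynamics on the quantized torus

**II.A.** Write $e(t)=e^{2\pi it}$ and $\sigma(m,n)=m_1n_2-m_2n_1$. Let $\mathcal A_\theta$ be the universal C\*-algebra generated by unitaries with $UV=e(\theta)VU$. The monomials $W_\theta(m)=e(-\theta m_1m_2/2)U^{m_1}V^{m_2}$, $m\in\mathbb Z^2$, span a dense subspace and satisfy

$$
W_\theta(m)W_\theta(n)=e\big(\theta\sigma(m,n)/2\big)W_\theta(m+n).\tag{II.1}
$$

Any family of unitaries obeying (II.1) defines a representation of $\mathcal A_\theta$. We drop the subscript when it is clear. The algebra $\mathcal A_\theta$ is nuclear, and $\mathcal A_0=C(\mathbb T^2)$ with $W_0(m)(x)=e(m\cdot x)$.

The canonical trace is given by $\tau(W(m))=\delta_{m,0}$. We denote by $\mathfrak A_\theta$ the weak closure of $\mathcal A_\theta$ in the GNS representation of $\tau$. With $T$ the transpose of $\gamma$, the quantized cat map of [KL] is

$$
\Gamma_\theta(W(m))=W(Tm).\tag{II.2}
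$$

It preserves $\tau$ and extends to $\mathfrak A_\theta$.

**II.B.** We collect some elementary facts about $T$. Its eigenvalues are conjugate algebraic integers of $\mathbb K$, and its eigenlines have irrational slopes. Hence $\sigma(g,T^rg)\ne0$ for $g\in\mathbb Z^2\setminus\{0\}$ and $r\ge1$. Since $\det(T^r-I)\ne0$, the periodic points of $T$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ have finite order.

Let $c_0=(1+\|T\|)^{-1}$. For $v,v'\in\mathbb R^2$,

$$
|v|,|v'|<c_0\ \text{ and }\ v'-Tv\in\mathbb Z^2\quad\Longrightarrow\quad v'=Tv.\tag{II.3}
$$

The same holds with $\gamma$ in place of $T$. Write $\operatorname{dist}(t)$ for the distance from $0$ in $\mathbb T$ or $\mathbb T^2$. The only bounded full orbit of $T$ in $\mathbb R^2$ is zero. So, by (II.3), every nonzero $t\in\mathbb T^2$ has $\operatorname{dist}(T^kt)\ge c_0$ for some $k\in\mathbb Z$.

Finally, let

$$
\mathcal G=\{t\in\mathbb T^2:\ NT^kt\to0\text{ as }k\to+\infty,\text{ for some integer }N\ge1\}.
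$$

This is a subgroup with $T\mathcal G=\mathcal G$, and it contains all points of finite order.

**Lemma II.1.** *(i) If $\theta g\in\mathcal G$ for some $g\in\mathbb Z^2\setminus\{0\}$, then $\theta\in\mathbb K$.*

*(ii) If $\theta\in\mathbb K$, there are $g\in\mathbb Z^2\setminus\{0\}$ and $C_0\ge1$ such that*
$$
\operatorname{dist}\big(\theta\sigma(g,T^kg)\big)\le C_0\Lambda^{-k},\qquad k\ge1.
$$

*Proof.* (i) Lift the points $NT^k\theta g$ to vectors $v_k\to0$. By (II.3), $v_{k+1}=Tv_k$ for large $k$, so these $v_k$ lie on the contracting line. Thus $N\theta g-n$ lies on that line for some $n\in\mathbb Z^2$. The line is spanned by some $v\in\mathbb K^2$, and $N\theta\,\sigma(g,v)=\sigma(n,v)$. As $\sigma(g,v)\ne0$, we get $\theta\in\mathbb K$.

(ii) This is the trace argument of [Na], [Ne]. Let $g_0=(1,0)$ and $\xi=\theta\sigma(g_0,Tg_0)/(\mu_1-\mu_2)\in\mathbb K$. Choose $N\ge1$ so that $N^2\xi$ is an algebraic integer, and set $g=Ng_0$. If $\xi'$ is the conjugate of $\xi$, then

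$$
\theta\sigma(g,T^kg)=N^2\xi(\mu_1^k-\mu_2^k)=\operatorname{Tr}_{\mathbb K/\mathbb Q}(N^2\xi\mu_1^k)-N^2(\xi+\xi')\mu_2^k.
$$

The trace is an integer. $\square$

## III. Invariant states

**III.A.** This section is devoted to the following theorem.

**Theorem III.1.** *If $\theta\notin\mathbb K$, then $\tau$ is the only $\Gamma_\theta$-invariant state on $\mathcal A_\theta$.*

Suppose that there is another invariant state. By the Krein–Milman theorem, there are an extremal invariant state $\omega$ and $g\ne0$ with $\omega(W(g))\ne0$. We fix both until the end of the proof.

Let $\mathfrak M$ be the von Neumann algebra generated by the $W(m)$ in the GNS representation of $\omega$, and let $\mathfrak Z$ be its center. Both $\omega$ and $\Gamma=\Gamma_\theta$ extend normally to $\mathfrak M$. The cyclic vector separates $\mathfrak Z$, so we may regard $(\mathfrak Z,\omega)$ as $L^\infty$ of a probability space. The action of $\Gamma$ on it is ergodic, because a nontrivial invariant central projection would decompose $\omega$.

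Define $E:\mathfrak M\to\mathfrak Z$ by $\omega(E(x)z)=\omega(xz)$ for all $z\in\mathfrak Z$. This map is positive, unital and $\mathfrak Z$-linear, and it commutes with $\Gamma$. Since $\mathfrak Z$ is abelian,

$$
|E(xy)|^2\le E(xx^*)E(y^*y).\tag{III.1}
$$

For $t\in\mathbb T^2$, consider the weakly closed space

$$
\mathfrak M_t=\{x\in\mathfrak M:\ xW(m)=e(\sigma(t,m))W(m)x\text{ for all }m\}.
$$

We have $\mathfrak M_0=\mathfrak Z$, $\mathfrak M_t\mathfrak M_{t'}\subset\mathfrak M_{t+t'}$, $\mathfrak M_t^*=\mathfrak M_{-t}$ and $\Gamma(\mathfrak M_t)=\mathfrak M_{Tt}$. By (II.1), $W(g)\in\mathfrak M_{\theta g}$.

**Lemma III.2.** *For each $t$ there is a partial isometry $w_t\in\mathfrak M_t$, possibly zero, such that $x=xw_t^*w_t$ for all $x\in\mathfrak M_t$ and $f_t:=E(w_t)\ge0$. Moreover, $f_t\le I$, $f_{Tt}=\Gamma(f_t)$, and*

$$
|E(x)|\le f_t\qquad\text{for }x\in\mathfrak M_t,\ \|x\|\le1.\tag{III.2}
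$$

*Proof.* Let $x=v|x|$ be the polar decomposition of $x\in\mathfrak M_t$. Then $|x|\in\mathfrak Z$, and $v\in\mathfrak M_t$, being the strong limit of $x(|x|+\epsilon)^{-1}$. The projections $v^*v$ and $vv^*$ are central and equivalent, hence equal.

Let $w_t$ be the sum of a maximal family of nonzero partial isometries in $\mathfrak M_t$ with orthogonal supports. By maximality, $x(I-w_t^*w_t)=0$ for all $x\in\mathfrak M_t$. Multiplying $w_t$ by a central unitary, we arrange that $E(w_t)\ge0$.

Since $xw_t^*$ is central, $E(x)=xw_t^*f_t$, which gives (III.2). Thus $f_t$ is the largest value of $|E(x)|$ on the unit ball of $\mathfrak M_t$, and so $f_{Tt}=\Gamma(f_t)$. $\square$

**III.B.** We need two properties of the functions $f_t$. The first describes their behavior under limits.

**Lemma III.3.** *If $t_j\to t$, then*
$$
\limsup_j\omega(f_{t_j})\le\limsup_j\omega(f_t\,f_{t_j-t}).
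$$

*Proof.* The GNS space is separable. Pass to a subsequence which realizes the upper limit on the left, and along which $w_{t_j}$ converges weakly to some $x$. Then $x\in\mathfrak M_t$, so $xw_t^*$ is central, and

$$
\lim_j\omega(f_{t_j})=\omega(x)=\omega(xw_t^*w_t)=\omega(xw_t^*f_t)=\lim_j\omega\big(E(w_{t_j}w_t^*)f_t\big).
$$

Now apply (III.2) to the contractions $w_{t_j}w_t^*\in\mathfrak M_{t_j-t}$. $\square$

The second property says that $f_t$ stays uniformly away from $I$, except at finitely many points.

**Lemma III.4.** *There is an integer $D\ge1$ with the following property. For each $s\in(0,1]$ there is $\kappa\in(0,s/2]$ such that*
$$
\omega(f_th)\le\omega(h)-\kappa
$$
*whenever $Dt\ne0$, $h\in\mathfrak Z$, $0\le h\le I$ and $\omega(h)\ge s/2$.*

*Proof. Step 1.* Let $w=w_t$ and $u=W(m)$. Both $E((w-I)(w-I)^*)$ and $E((w-I)^*(w-I))$ are at most $2(I-f_t)$. By (III.1), so are $|E(wu)-E(u)|^2$ and $|E(uw)-E(u)|^2$. Since $wu=e(\sigma(t,m))uw$, we obtain

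$$
|1-e(\sigma(t,m))|^2\,|E(W(m))|^2\le8(I-f_t).\tag{III.3}
$$

*Step 2.* The function $a=|E(W(g))|$ is nonzero. By Poincaré recurrence, $b=\min(a,\Gamma^r(a))\ne0$ for some $r\ge1$. Set $D=|\sigma(g,T^rg)|$.

For each $k\in\mathbb Z$, the vectors $T^kg$ and $T^{k+r}g$ generate a subgroup of index $D$ in $\mathbb Z^2$. It contains $D\mathbb Z^2$. Hence

$$
\max_{m\in\{T^kg,\,T^{k+r}g\}}|1-e(\sigma(t,m))|
$$

is positive when $Dt\ne0$. Let $d_k>0$ be its minimum on the compact set $\mathcal C=\{t:\operatorname{dist}(Dt)\ge c_0\}$. For both choices of $m$ we have $|E(W(m))|\ge\Gamma^k(b)$. So (III.3) gives

$$
I-f_t\ge\rho:=\sup_{k\in\mathbb Z}\tfrac18d_k^2\,\Gamma^k(b)^2,\qquad t\in\mathcal C.
$$

The support of $\rho$ is nonzero and $\Gamma$-invariant. By ergodicity, $\rho>0$ almost everywhere.

*Step 3.* Choose $\epsilon\in(0,1)$ so that $\{\rho<\epsilon\}$ has measure at most $s/4$. If $Dt\ne0$, then $T^kt\in\mathcal C$ for some $k$, by II.B. Therefore $I-f_t\ge\Gamma^{-k}(\rho)$, and

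$$
\omega\big((I-f_t)h\big)\ge\epsilon\big(\omega(h)-s/4\big)\ge\epsilon s/4.
$$

Take $\kappa=\epsilon s/4$. $\square$

**III.C.** We finish by an extremal argument. It is modeled on the proof by Amemiya and Itô [AI] of Cohen's theorem on idempotent measures.

*Proof of Theorem III.1.* Let
$$
s=\sup\{\omega(f_t):\ t\notin\mathcal G\}.
$$
By Lemma II.1(i), $\theta g\notin\mathcal G$. Hence $s\ge|\omega(W(g))|>0$, by (III.2). Take $\kappa$ from Lemma III.4, and choose $t_0\notin\mathcal G$ with $\omega(f_{t_0})>s-\kappa$.

The sequence $DT^kt_0$ does not tend to zero. So there are $k_1<k_2<\cdots$ such that $t_j=T^{k_j}t_0$ converges to a point $t$ with $Dt\ne0$. The points $Dt_j$ are distinct, since otherwise $Dt_0$ would be periodic and $t_0$ would have finite order. Also $\omega(f_{t_j})=\omega(f_{t_0})$.

By Lemma III.3, we can therefore fix $j$ so that $t'=t_j-t$ satisfies
$$
Dt'\ne0,\qquad\omega(f_tf_{t'})>s-\kappa\ge s/2.
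$$
In particular, $\omega(f_t)$ and $\omega(f_{t'})$ are at least $s/2$. Lemma III.4 with $h=f_{t'}$ gives $\omega(f_{t'})\ge\omega(f_tf_{t'})+\kappa>s$. Exchanging $t$ and $t'$ gives $\omega(f_t)>s$.

By the definition of $s$, both $t$ and $t'$ lie in $\mathcal G$. Then $t_j=t+t'\in\mathcal G$, and so $t_0\in\mathcal G$. This is a contradiction. $\square$

For the entropy we need the following consequence.

**Corollary III.5.** *Let $\theta\notin\mathbb K$ and $g\neq0$. With the supremum taken over all states on $\mathcal A_\theta$,*
$$
\lim_{n\to\infty}\ \sup_\varphi\ \frac1n\sum_{k=0}^{n-1}|\varphi(W(T^kg))|^2=0.
$$

*Proof.* The unitaries $W_\theta(m)\otimes W_\theta(-m)$ obey (II.1) with parameter $2\theta$. Thus $\varphi\otimes\varphi$ defines a state $\tilde\varphi$ on $\mathcal A_{2\theta}$ with $\tilde\varphi(W_{2\theta}(m))=|\varphi(W_\theta(m))|^2$.

Suppose that the average is at least $\epsilon>0$ for states $\varphi_j$ and $n_j\to\infty$. Any weak\* limit point of $n_j^{-1}\sum_{k<n_j}\tilde\varphi_j\circ\Gamma_{2\theta}^k$ is an invariant state whose value at $W_{2\theta}(g)$ is at least $\epsilon$. Since $2\theta\notin\mathbb K$, this contradicts Theorem III.1. $\square$

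## IV. Voiculescu entropy

**IV.A.** We recall the definition from [V]. The rank of a finite dimensional C\*-algebra $\mathcal B$ is the dimension of a maximal abelian subalgebra. Let $\Omega$ be a finite subset of a unital nuclear C\*-algebra $\mathcal A$. Then $\operatorname{rcp}(\Omega,\delta)$ is the least rank of a $\mathcal B$ admitting unital completely positive (u.c.p.) maps $\phi:\mathcal A\to\mathcal B$ and $\psi:\mathcal B\to\mathcal A$ with $\|\psi\phi(a)-a\|<\delta$ for $a\in\Omega$. For an automorphism $\Phi$,

$$
ht(\Phi)=\sup_{\Omega,\delta}\ \limsup_{n\to\infty}\frac1n\log\operatorname{rcp}\big(\Omega\cup\dots\cup\Phi^{n-1}(\Omega),\delta\big).
$$

Since u.c.p. maps are linear contractions, it is enough to take $\Omega$ inside a set with dense linear span.

For finite $F\subset\mathbb Z^2$, put $r_\theta(F,\delta)=\operatorname{rcp}(W_\theta(F),\delta)$. This number is unchanged if $F$ is replaced by $TF$. We may therefore center the orbit segments, and set
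$$
F_n=T^{-\lfloor n/2\rfloor}(F\cup TF\cup\dots\cup T^{n-1}F).
$$
With $B_R=\{m\in\mathbb Z^2:|m|\le R\}$ and a constant $C_F\ge1$, we then have

$$
ht(\Gamma_\theta)=\sup_{F,\delta}\ \limsup_{n\to\infty}\frac1n\log r_\theta(F_n,\delta),\qquad F_n\subset B_{C_F\Lambda^{n/2}}.\tag{IV.1}
$$

**IV.B.** We will compare $\theta$ with nearby rationals by means of the following maps. For $\theta=0$ they are the Toeplitz quantization maps of [KL]. A similar use of Weyl operators appears in [GS].

**Lemma IV.1.** *For all real $\theta,\theta'$ there is a u.c.p. map $S_{\theta',\theta}:\mathcal A_\theta\to\mathcal A_{\theta'}$ with*
$$
S_{\theta',\theta}(W_\theta(m))=\exp\big(-\pi|\theta-\theta'|\,|m|^2/2\big)\,W_{\theta'}(m).
$$

*Proof.* Let $\epsilon=\theta-\theta'$, and let $\hat x,\hat p$ be the Schrödinger pair with $[\hat x,\hat p]=i$. For a suitable sign, the operators
$$
Z(m)=\exp\big(i\sqrt{2\pi|\epsilon|}\,(m_1\hat x\pm m_2\hat p)\big)
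$$
obey (II.1) with parameter $\epsilon$. Their expectation in the oscillator ground state is $\exp(-\pi|\epsilon||m|^2/2)$. Compose the homomorphism $W_\theta(m)\mapsto W_{\theta'}(m)\otimes Z(m)$ with this state on the second factor. $\square$

For a reduced fraction $p/q$, let $w(m)\in\mathcal M_q$ denote the image of $W_{p/q}(m)$ in the representation by $q\times q$ clock and shift matrices.

**Lemma IV.2.** *Let $R\ge1$, $0<\delta<1$ and $X=8R/\delta$. If $|\theta-p/q|\le X^{-2}$, then*
$$
r_\theta(B_R,\delta)\le q\,\lceil X/q\rceil^2.
$$

*Proof. Step 1.* Put $L=\lceil X/q\rceil$ and $N=qL$. In the first two steps, $W=W_{p/q}$. Define a homomorphism $\phi$ on $\mathcal A_{p/q}$ by
$$
\phi(W(m))=\bigoplus_{x\in N^{-1}\mathbb Z^2/\mathbb Z^2}e(m\cdot x)\,w(m),
$$
and let $\mathcal B$ be its image. Conjugation by $w(n)$ multiplies $w(m)$ by $e(p\sigma(n,m)/q)$. Since $p$ is invertible modulo $q$, two summands whose labels differ by an element of $q^{-1}\mathbb Z^2$ are unitarily equivalent. Hence $\mathcal B$ embeds in a sum of $L^2$ copies of $\mathcal M_q$, and $\operatorname{rank}\mathcal B\le qL^2$.

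*Step 2.* The return map is a periodic version of the one used in [V]. Let $\operatorname{tr}$ be the normalized matrix trace of the direct sum above. Note that $\operatorname{tr}\phi(W(m))=0$ unless $m\in N\mathbb Z^2$. With $J=\{0,\dots,N-1\}^2$, set
$$
\psi(b)=\frac1{N^2}\sum_{j,k\in J}\operatorname{tr}\big(\phi(W(j))^*\,b\,\phi(W(k))\big)\,W(j)W(k)^*.
$$
This map is unital. It is completely positive, being a compression followed by the map $(c_{jk})\mapsto\sum c_{jk}W(j)W(k)^*$.

Take $b=\phi(W(m))$. For each $k$, only the index $j\equiv k+m \pmod N$ contributes, and its term has norm at most $N^{-2}$. If $k+m\in J$, this term equals $N^{-2}W(m)$. At most $N(|m_1|+|m_2|)$ indices $k$ have $k+m\notin J$. Therefore
$$
\|\psi\phi(W(m))-W(m)\|\le2(|m_1|+|m_2|)/N\le3|m|/X.
$$

*Step 3.* On $\mathcal A_\theta$, use the maps $\phi\circ S_{p/q,\theta}$ and $S_{\theta,p/q}\circ\psi$. For $|m|\le R$, the error on $W_\theta(m)$ is at most
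$$
\pi|\theta-p/q|R^2+3R/X\le\pi\delta^2/64+3\delta/8<\delta.\qquad\square
$$

Let $\theta$ be irrational, with continued fraction convergents $p_k/q_k$, so that $|\theta-p_k/q_k|<1/(q_kq_{k+1})$. Then

$$
r_\theta(B_R,\delta)\le\min\{q_{k+1},\ 4X^2/q_k\}\qquad\text{if }q_k\le X<q_{k+1}.\tag{IV.2}
$$

Indeed, the lemma applies to $p_{k+1}/q_{k+1}$ and gives the first bound. If the second bound is the smaller one, then $X^2\le q_kq_{k+1}$, and the lemma applies to $p_k/q_k$.

**IV.C.** We turn to lower bounds. Kerr and Li [KeL] cancel the noncommutativity by tensoring with $\mathcal A_{-\theta}$. We cancel it only approximately, by tensoring with $\mathcal M_q$, which costs a factor $q$ in rank. The mechanism is that of dense coding [BW].

**Lemma IV.3.** *If $F\subset B_R$ and $\pi|\theta-p/q|R^2\le\delta$, then*
$$
r_0(F,2\delta)\le q\,r_\theta(F,\delta).
$$

*Proof.* Put $\epsilon=\theta-p/q$ and $c_m=\exp(-\pi|\epsilon||m|^2/2)$. The complex conjugate matrices $\bar w(m)$ obey (II.1) with parameter $-p/q$, so the $W_\theta(m)\otimes\bar w(m)$ represent $\mathcal A_\epsilon$. Composing with $S_{\epsilon,0}$ gives a u.c.p. map
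$$
\alpha:\mathcal A_0\to\mathcal A_\theta\otimes\mathcal M_q,\qquad\alpha(W_0(m))=c_mW_\theta(m)\otimes\bar w(m).
$$

To go back, apply $S_{p/q,\theta}$ to the first factor, and then the homomorphism $W_{p/q}(m)\mapsto W_0(m)\otimes w(m)$. On $\mathcal M_q\otimes\mathcal M_q$, apply the state given by the vector $q^{-1/2}\sum_ie_i\otimes e_i$. This vector is fixed by every $w(m)\otimes\bar w(m)$. We obtain a u.c.p. map $\beta:\mathcal A_\theta\otimes\mathcal M_q\to\mathcal A_0$ with
$$
\beta\big(W_\theta(m)\otimes\bar w(m)\big)=c_mW_0(m).
$$

Let $(\phi,\psi,\mathcal B)$ realize $r_\theta(F,\delta)$. The maps $(\phi\otimes\mathrm{id})\alpha$ and $\beta(\psi\otimes\mathrm{id})$ pass through $\mathcal B\otimes\mathcal M_q$. Their error on $W_0(m)$, $m\in F$, is less than $\delta+1-c_m^2\le2\delta$. $\square$

Lemma IV.3 will be used along a sparse sequence of times. We therefore need the classical lower bound for every $n$, and we include a proof.

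**Lemma IV.4.** *Let $F=\{(1,0),(0,1)\}$. For each $\epsilon>0$ there are $\delta,c>0$ such that $r_0(F_n,\delta)\ge c\,\Lambda^ne^{-\epsilon n}$ for all $n$.*

*Proof. Step 1.* Let $(\phi,\psi,\mathcal B)$ approximate $W_0(m)$ within $\delta$ for $m\in F\cup\dots\cup T^{n-1}F$. Define probability measures $P_x$ on $\mathbb T^2$ by $\int f\,dP_x=\psi\phi(f)(x)$. Every state on $\mathcal B$ is dominated by the trace $\operatorname{Tr}$ which equals $1$ on minimal projections. So $P_x\le M$, where $M=\operatorname{Tr}\circ\,\phi$ is a measure of total mass $\operatorname{rank}\mathcal B$.

For the above $m$ we have $\int|e(m\cdot(y-x))-1|^2dP_x(y)\le2\delta$. Since $|e(t)-1|\ge4\operatorname{dist}(t)$, it follows that
$$
\int\operatorname{dist}\big(\gamma^k(y-x)\big)^2\,dP_x(y)\le\delta/4,\qquad0\le k<n.
$$
Put $\delta'=\delta/(2c_0^2)$. Let $Y$ be the set of $y$ such that $\operatorname{dist}(\gamma^ky)\ge c_0$ for at most $\delta'n$ values of $k\in[0,n)$. Markov's inequality gives $M(x+Y)\ge P_x(x+Y)\ge1/2$. Integrating over $x$, we find
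$$
\operatorname{rank}\mathcal B\cdot\operatorname{area}(Y)\ge1/2.
$$

*Step 2.* For $y\in Y$, let $v_k\in[-\frac12,\frac12)^2$ represent $\gamma^ky$. The integer vectors $v_{k+1}-\gamma v_k$, $0\le k\le n-2$, lie in a set of some cardinality $C$ depending only on $\gamma$. By (II.3), at most $2\delta'n$ of them are nonzero. For any $z\in(0,1)$, the number of possible strings of these vectors is thus at most $z^{-2\delta'n}(1+Cz)^n$. This is at most $e^{\epsilon n}$ if first $z$, and then $\delta$, is chosen small.

A given string determines $v_{n-1}-\gamma^{n-1}v_0$. It therefore confines the expanding coordinate of $v_0$ to an interval of length $O(\Lambda^{-n})$. Hence $\operatorname{area}(Y)=O(e^{\epsilon n}\Lambda^{-n})$. $\square$

## V. Connes–Størmer entropy

**V.A.** Let $\eta(t)=-t\log t$. Let $\mathfrak N_1,\dots,\mathfrak N_k$ be finite dimensional unital subalgebras of $\mathfrak A_\theta$, with trace preserving conditional expectations $E_{\mathfrak N_l}$. Consider finite families $x=\{x_{\mathbf i}\}$, $\mathbf i=(i_1,\dots,i_k)$, of positive elements with sum $I$, and put $x^l_j=\sum_{\mathbf i:\,i_l=j}x_{\mathbf i}$. Following [CS], set

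$$
H(\mathfrak N_1,\dots,\mathfrak N_k)=\sup_x\Big\{\sum_{\mathbf i}\eta(\tau(x_{\mathbf i}))-\sum_{l,j}\tau\big(\eta(E_{\mathfrak N_l}x_j^l)\big)\Big\},\tag{V.1}
$$

$$
h_{CS}(\Phi)=\sup_{\mathfrak N}\ \lim_{k\to\infty}\frac1kH\big(\mathfrak N,\Phi(\mathfrak N),\dots,\Phi^{k-1}(\mathfrak N)\big).
$$

We use three known properties.

(A) $h_{CS}(\Phi^n)\le n\,h_{CS}(\Phi)$ for $n\ge1$ [CS].

(B) The CS entropy does not increase under restriction to an invariant von Neumann subalgebra, and it equals the KS entropy in the abelian case [CS].

(C) $h_{CS}(\Gamma_\theta)\le ht(\Gamma_\theta)$. Indeed, on a unital nuclear C\*-algebra, $ht$ dominates the Connes–Narnhofer–Thirring entropy of every invariant state [V, Proposition 4.6]. For a trace, the latter is the CS entropy of the extension to the weak closure [CNT].

**V.B.** As in [NT], uniform decay of expectations forces the entropy to vanish. We give a direct argument from (V.1).

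**Lemma V.1.** *If $\theta\notin\mathbb K$, then $h_{CS}(\Gamma_\theta)=0$.*

*Proof. Step 1.* For a finite partition of unity $x$, with zero elements omitted, and for $y\in\mathfrak A_\theta$, put
$$
|y|_x^2=\sum_{\mathbf i}\frac{|\tau(x_{\mathbf i}y)|^2}{\tau(x_{\mathbf i})},\qquad
\|y\|_{(n)}^2=\sup_x\frac1n\sum_{l=0}^{n-1}|\Gamma_\theta^l(y)|_x^2.
$$
These formulas define seminorms. By the Cauchy–Schwarz inequality, both are at most $\|y\|_2=\tau(y^*y)^{1/2}$, and merging elements of $x$ does not increase $|y|_x$.

Now $|y|_x^2$ is an average of $|\varphi(y)|^2$ over the states $\varphi=\tau(x_{\mathbf i}\,\cdot)/\tau(x_{\mathbf i})$. So Corollary III.5 gives $\|W(g)\|_{(n)}\to0$ for $g\ne0$. By density in $\|\cdot\|_2$, we get $\|y\|_{(n)}\to0$ whenever $\tau(y)=0$.

*Step 2.* Let $I,y_1,\dots,y_d$ be a self-adjoint orthonormal basis of $\mathfrak N$. For a nonzero $a\ge0$, put $h=E_{\mathfrak N}(a)/\tau(a)$. Since $h\log h\le h^2-h$,

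$$
\eta(\tau(a))-\tau(\eta(E_{\mathfrak N}a))=\tau(a)\,\tau(h\log h)\le\sum_{r=1}^d\frac{|\tau(ay_r)|^2}{\tau(a)}.\tag{V.2}
$$

By subadditivity of Shannon entropy, the first sum in (V.1) is at most $\sum_{l,j}\eta(\tau(x^l_j))$. Apply (V.2) to $a=x_j^l$ and the algebra $\Gamma_\theta^{l-1}(\mathfrak N)$. The partition $\{x^l_j\}_j$ is obtained from $x$ by merging, so
$$
\frac1nH\big(\mathfrak N,\dots,\Gamma_\theta^{n-1}(\mathfrak N)\big)\le\sum_{r=1}^d\|y_r\|_{(n)}^2\longrightarrow0.\qquad\square
$$

**V.C.** For $\theta\in\mathbb K$ we construct a partition of unity from trigonometric polynomials, as was done in [Ne]. To reach the sharp constant, we measure a single unitary with precision $1/Q$ once every $n$ steps. Successive measurements disturb each other little when $\Lambda^n$ is of order $Q^2$, and this accounts for the factor $\frac12$.

**Lemma V.2.** *If $\theta\in\mathbb K$, then $h_{CS}(\Gamma_\theta)\ge\frac12\log\Lambda$.*

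*Proof.* Take $g$ and $C_0$ from Lemma II.1(ii). Let $n$ be so large that
$$
Q=\big\lfloor(\Lambda^n/2C_0)^{1/2}\big\rfloor\ge2.
$$
The unitaries $u_l=W(T^{n(l-1)}g)$, $l\ge1$, have uniform spectral distribution with respect to $\tau$. For $s<l$,

$$
u_su_l=e(\epsilon_{l-s})\,u_lu_s,\qquad|\epsilon_j|\le C_0\Lambda^{-nj}.\tag{V.3}
$$

We identify functions of $u_l$ with functions of $t\in\mathbb T$ by $u_l=e(t)$. Let $\mathfrak N_l$ be spanned by the spectral projections of $u_l$ for the $Q$ arcs $[i/Q,(i+1)/Q)$. Then $\mathfrak N_{l+1}=\Gamma_\theta^n(\mathfrak N_l)$.

*Step 1.* For $i\in\mathbb Z/Q\mathbb Z$, let
$$
y_{l,i}=\frac1Q\sum_{a=0}^{Q-1}e(-ai/Q)\,u_l^a.
$$
Orthogonality of characters gives

$$
\Psi_l(b):=\sum_iy_{l,i}^*\,b\,y_{l,i}=\frac1Q\sum_{a=0}^{Q-1}u_l^{-a}\,b\,u_l^a.\tag{V.4}
$$

In particular $\Psi_l(I)=I$. Hence the elements
$$
x_{\mathbf i}=Y_{\mathbf i}^*Y_{\mathbf i},\qquad Y_{\mathbf i}=y_{k,i_k}\cdots y_{1,i_1},
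$$
form a partition of unity.

The $Q^k$ vectors $\sum_la_lT^{n(l-1)}g$, with $0\le a_l<Q$, are distinct. Otherwise, projection to the expanding line would give a nontrivial relation $\sum_lc_l\mu_1^{n(l-1)}=0$ with integers $|c_l|\le Q-1$. This is impossible: since $\Lambda^n\ge Q$, the highest nonzero term exceeds the sum of the others in modulus.

Thus $Y_{\mathbf i}$ is a sum of $Q^k$ distinct monomials with coefficients of modulus $Q^{-k}$. So $\tau(x_{\mathbf i})=Q^{-k}$, and

$$
\sum_{\mathbf i}\eta(\tau(x_{\mathbf i}))=k\log Q.\tag{V.5}
$$

*Step 2.* Summing over all indices except the $l$-th, we get
$$
x^l_j=\Psi_1\circ\dots\circ\Psi_{l-1}\big(y_{l,j}^*y_{l,j}\big).
$$
As a function of $u_l$, the element $y_{l,j}^*y_{l,j}$ is $\Delta(t-j/Q)$, where
$$
\Delta(t)=\Big|\frac1Q\sum_{a=0}^{Q-1}e(at)\Big|^2\le\frac1{4Q^2\operatorname{dist}(t)^2},\qquad\int_{\mathbb T}\Delta=\frac1Q.
$$
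By (V.3) and (V.4), each $\Psi_s$ with $s<l$ acts on functions of $u_l$ as an average of translations of size at most $Q|\epsilon_{l-s}|$. Therefore $x_j^l=\Delta_l(t-j/Q)$, where $\Delta_l$ is an average of translates $\Delta(t+\xi)$ with
$$
|\xi|\le Q\sum_{j\ge1}|\epsilon_j|\le2C_0Q\Lambda^{-n}\le1/Q.
$$

*Step 3.* The value of $E_{\mathfrak N_l}x_j^l$ on the $i$-th arc is $P_l(i-j)$, where
$$
P_l(d)=Q\int_{d/Q}^{(d+1)/Q}\Delta_l(t)\,dt
$$
is a probability distribution on $\mathbb Z/Q\mathbb Z$. Choose representatives with $|d|\le Q/2$. For $|d|\ge3$, Step 2 gives $P_l(d)\le\frac14(|d|-2)^{-2}$. Since $\eta\le1$ and $\eta$ increases on $[0,\frac14]$,

$$
\sum_j\tau\big(\eta(E_{\mathfrak N_l}x_j^l)\big)=\sum_d\eta(P_l(d))\le C_1:=5+2\sum_{r\ge1}\eta\Big(\frac1{4r^2}\Big)<\infty.\tag{V.6}
$$

By (V.5) and (V.6), $H(\mathfrak N_1,\dots,\mathfrak N_k)\ge k(\log Q-C_1)$ for all $k$. Property (A) yields $h_{CS}(\Gamma_\theta)\ge(\log Q-C_1)/n$. The right side tends to $\frac12\log\Lambda$ as $n\to\infty$. $\square$

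## VI. Entropies of the quantized cat dynamics

**VI.A.** We can now state the main results. The rational cases are due to [KL] and [V], and are included for completeness.

**Theorem VI.1.** *Let $\gamma\in SL(2,\mathbb Z)$, $|\operatorname{tr}\gamma|>2$, have expanding eigenvalue $\mu_1$. For every real $\theta$,*
$$
h_{CS}(\Gamma_\theta)=\begin{cases}\log|\mu_1|,&\theta\in\mathbb Q,\\ \tfrac12\log|\mu_1|,&\theta\in\mathbb Q(\mu_1)\setminus\mathbb Q,\\ 0,&\theta\notin\mathbb Q(\mu_1).\end{cases}
$$
*Furthermore, $\tau$ is the only $\Gamma_\theta$-invariant state on $\mathcal A_\theta$ if and only if $\theta\notin\mathbb Q(\mu_1)$.*

**Theorem VI.2.** *For $\gamma$ as above and irrational $\theta$,*
$$
ht(\Gamma_\theta)=\Big(1-\frac1{\nu(\theta)}\Big)\log|\mu_1|,
$$
*where $1/\infty=0$. For rational $\theta$, $ht(\Gamma_\theta)=\log|\mu_1|$.*

*Proof of Theorem VI.2. Step 1.* We prove the upper bounds. Fix $F$ and $\delta\in(0,1)$, and put $R=C_F\Lambda^{n/2}$ and $X=8R/\delta$. Then $X^2$ is a constant multiple of $\Lambda^n$.

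For large $n$ we have $r_\theta(F_n,\delta)\le4X^2$. This follows from (IV.2) if $\theta$ is irrational, and from Lemma IV.2 with $p/q=\theta$ if it is rational. Thus $ht(\Gamma_\theta)\le\log\Lambda$ in all cases.

Suppose that $\theta$ is irrational and $\nu(\theta)<\nu<\infty$. For large $k$,
$$
q_k^{-\nu}\le|\theta-p_k/q_k|<1/(q_kq_{k+1}),
$$
so $q_{k+1}\le q_k^{\nu-1}$. Bounding the minimum in (IV.2) by a weighted geometric mean, we get, for large $n$,
$$
r_\theta(F_n,\delta)\le q_{k+1}^{1/\nu}\,(4X^2/q_k)^{1-1/\nu}\le(4X^2)^{1-1/\nu}.
$$
Hence $ht(\Gamma_\theta)\le(1-1/\nu)\log\Lambda$. Let $\nu$ decrease to $\nu(\theta)$.

*Step 2.* We prove the lower bounds. Given $\epsilon>0$, Lemma IV.4 provides $F$, $\delta$ and $c$ with $r_0(F_n,2\delta)\ge c\Lambda^ne^{-\epsilon n}$ for all $n$. By Lemma IV.3,

$$
r_\theta(F_n,\delta)\ge\frac cq\,\Lambda^ne^{-\epsilon n}\qquad\text{whenever}\quad\pi C_F^2\Lambda^n|\theta-p/q|\le\delta.\tag{VI.1}
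$$

If $\theta=p/q$, this holds for all $n$, and $ht(\Gamma_\theta)\ge\log\Lambda-\epsilon$.

If $\theta$ is irrational, let $1<\nu<\nu(\theta)$. There are reduced fractions with arbitrarily large $q$ and $|\theta-p/q|<q^{-\nu}$. For each of them, take the largest $n$ with $\pi C_F^2\Lambda^nq^{-\nu}\le\delta$. Then $\nu\log q=n\log\Lambda+O(1)$, and (VI.1) gives
$$
ht(\Gamma_\theta)\ge(1-1/\nu)\log\Lambda-\epsilon.
$$
Let $\epsilon\to0$, and let $\nu$ increase to $\nu(\theta)$. $\square$

*Proof of Theorem VI.1.* If $\theta\notin\mathbb K$, the entropy vanishes by Lemma V.1.

If $\theta\in\mathbb K\setminus\mathbb Q$, then $\theta$ is a quadratic irrational, so $\nu(\theta)=2$ by Liouville's inequality. Theorem VI.2 and property (C) give $h_{CS}(\Gamma_\theta)\le\frac12\log\Lambda$. Lemma V.2 gives the reverse inequality.

If $\theta=p/q$, the unitaries $W(2qm)$ generate an invariant abelian subalgebra on which $\Gamma_\theta$ is the classical map. Properties (B) and (C) then give $h_{CS}(\Gamma_\theta)=\log\Lambda$.

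Uniqueness of the invariant state for $\theta\notin\mathbb K$ is Theorem III.1. Conversely, suppose that $\tau$ is the only invariant state on $\mathcal A_\theta$. The proofs of Corollary III.5 and Lemma V.1, at the parameter $\theta/2$, use no other hypothesis. So $h_{CS}(\Gamma_{\theta/2})=0$, and Lemma V.2 shows that $\theta\notin\mathbb K$. $\square$

**VI.B.** We close with an application to tensor products. The topological entropy satisfies $ht(\Phi\otimes\Phi')\le ht(\Phi)+ht(\Phi')$ [V], with equality for commutative algebras. In (IV.2), the scales at which the rank is large depend on $\theta$. They can be made disjoint for two different parameters, and then equality fails. We know of no earlier example of this.

**Corollary VI.3.** *There are irrational $\theta,\theta'$ such that*
$$
ht(\Gamma_\theta)=ht(\Gamma_{\theta'})=\log\Lambda,\qquad ht(\Gamma_\theta\otimes\Gamma_{\theta'})\le\tfrac32\log\Lambda.
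$$

*Proof.* Call $[q_k,q_{k+1})$ a gap of a continued fraction if the partial quotient $a_{k+1}$ is not $1$. We build the expansions of $\theta,\theta'\in(0,1)$ in stages $j=1,2,\dots$, working on $\theta$ for odd $j$ and on $\theta'$ for even $j$. At stage $j$, append partial quotients $1$ until the current denominator $q_k$ exceeds $2$ and the right endpoints of all earlier gaps of either number. Then append $a_{k+1}=q_k^j$.

The corresponding convergent has error less than $q_k^{-j-2}$. Hence $\nu(\theta)=\nu(\theta')=\infty$, and both entropies equal $\log\Lambda$ by Theorem VI.2.

The gaps are pairwise disjoint, so any $X=8R/\delta$ lies outside all gaps of at least one of the two numbers. For that number, $q_k\le X<q_{k+1}\le2q_k$ for some $k$, and (IV.2) bounds the rank by $2X$. For the other number it bounds the rank by $4X^2$.

The tensor product of the two approximations has rank at most $8X^3$. Its error on $W_\theta(m)\otimes W_{\theta'}(m')$, for $m,m'\in B_R$, is less than $2\delta$. These elements, as $R$ varies, span a dense subspace. Taking $R=C_F\Lambda^{n/2}$ as in (IV.1) gives the bound $\frac32\log\Lambda$. $\square$

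## References

[AI] Amemiya, I., and Itô, T.: A simple proof of the theorem of P. J. Cohen, *Bull. Amer. Math. Soc.*, **70**, 774–776 (1964)

[BMP] Bambozzi, F., Murro, S., and Pinamonti, N.: Invariant states on noncommutative tori, arXiv:1802.02487

[BNS] Benatti, F., Narnhofer, H., and Sewell, G. L.: A non-commutative version of the Arnold cat map, *Lett. Math. Phys.*, **21**, 157–172 (1991)

[BW] Bennett, C. H., and Wiesner, S. J.: Communication via one- and two-particle operators on Einstein–Podolsky–Rosen states, *Phys. Rev. Lett.*, **69**, 2881–2884 (1992)

[CNT] Connes, A., Narnhofer, H., and Thirring, W.: Dynamical entropy of C\*-algebras and von Neumann algebras, *Comm. Math. Phys.*, **112**, 691–719 (1987)

[CS] Connes, A., and Størmer, E.: Entropy for automorphisms of II$_1$ von Neumann algebras, *Acta Math.*, **134**, 289–306 (1975)

[GS] Gerhold, M., and Shalit, O. M.: Dilations of $q$-commuting unitaries, *Int. Math. Res. Not.*, 63–88 (2022)

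[KeL] Kerr, D., and Li, H.: Positive Voiculescu–Brown entropy in noncommutative toral automorphisms, arXiv:math/0303090

[KL] Klimek, S., and Leśniewski, A.: Quantized chaotic dynamics and non-commutative KS entropy, *Ann. Phys.*, **248**, 173–198 (1996), arXiv:chao-dyn/9502022

[Na] Narnhofer, H.: Quantized Arnold cat maps can be entropic K-systems, *J. Math. Phys.*, **33**, 1502–1510 (1992)

[Ne] Neshveyev, S.: On the K-property of quantized Arnold cat maps, *J. Math. Phys.*, **41**, 1961–1965 (2000), arXiv:math/0002080

[NS] Neshveyev, S., and Størmer, E.: *Dynamical Entropy in Operator Algebras*, Springer Verlag (2006)

[NT] Narnhofer, H., and Thirring, W.: C\*-dynamical systems that are asymptotically highly anticommutative, *Lett. Math. Phys.*, **35**, 145–154 (1995)

[V] Voiculescu, D.: Dynamical approximation entropies and topological entropy in operator algebras, *Comm. Math. Phys.*, **170**, 249–281 (1995)
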